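# Corrected splitting methods of arbitrary order for constrained diffusion–reaction systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altmann and Ostermann proved the error bound $C\tau^2(1+|\log\tau|)$ for a corrected Strang splitting of constrained diffusion–reaction systems. We show that, for every $p\ge2$, three forward substeps of the same kind achieve the error $C\tau^p$. For $p=2$ this is their method, and the result removes both the logarithm and their hypothesis $f(u)\in D(\mathcal A)$. We then show that, for smooth solutions of semilinear parabolic problems with inhomogeneous Dirichlet or oblique boundary conditions, every splitting scheme with admissible time steps keeps its classical order after a correction supported in an arbitrarily thin neighbourhood of the boundary.

## 1. Introduction

We consider the constrained system

$$\dot u-\mathcal Au-f(u)+\mathcal D^-\lambda=F,\qquad \mathcal Du=G, \tag{C}$$

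and the boundary value problem

$$\partial_tu-\mathcal Au-f(u)=F\ \text{ in }\Omega,\qquad \mathcal Bu=G\ \text{ on }\partial\Omega. \tag{B}$$

A corrected splitting method alternates between the *linear problem*, in which $f(u)$ is replaced by a known correction $q$, and the *reaction equation* $\dot w=f(w)-q$. With $q=0$, the constraint or boundary condition generally reduces the order of convergence.

### Best previous results

For (C), Altmann and Ostermann [1, Theorem 4.2] proved the bound $C\tau^2(1+|\log\tau|)$ for corrected Strang splitting, in particular for $q_n=f(u_n)$. They assume $f(u)\in D(\mathcal A)$, and for this correction their proof uses a bounded second time derivative of $f(u(t))$. I know of no splitting result of higher order for (C). Exponential integrators of orders one and two are studied in [2].

For (B), corrections giving order two are due to Einkemmer and Ostermann [3], Alonso-Mallo, Cano and Reguera [4], and Bertoli and Vilmart [5]. Häberli [6] proved the $L^2$ bound $C\tau^3(1+|\log\tau|)$ for a corrected scheme with complex coefficients, when $f$ does not depend on $u$. Order four and nonlinear $f$ are treated there numerically.

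Corrected splittings of arbitrary order have been constructed for wave equations [7] and Schrödinger equations [8, 9]. Bernier, Häberli and Vilmart [8, Conclusion] state that arbitrary order remains open for parabolic problems with non-periodic boundary conditions.

### What is new

1. **Any order with three forward substeps (Theorem 1).** For (C) and (B), a shifted Strang splitting with a correction built from $p-1$ previous values has error $O(\tau^p)$. The nonlinearity need only be Lipschitz near the solution, with $f(u(\cdot))\in W^{p,1}(0,T;X)$.
2. **Full order for general schemes (Theorems 2 and 3).** A scheme of classical order $p$, real or complex, attains order $p$ with a localized correction. For (B) this holds in the maximum norm, in any dimension, for nonlinear $f$. It can be achieved by a one-step method with no additional subflows. This answers the question of [8] for smooth solutions.
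3. **Sharpness of the old bound (Section 7).** For the full class of corrections allowed in [1], the logarithm cannot be removed.

Several ingredients are known. Adding and subtracting a correction comes from [1, 3] and from balanced splitting [10]. Extrapolation of $f(u)$ and the starting procedure come from exponential Adams methods [11, 12], which reach arbitrary order without splitting. Indeed, deleting the reaction substep in Theorem 1 leaves the exponential Adams method of order $p-1$. Gaining an order by summation by parts is a standard device [4, 13].

As in [1], subproblems are solved exactly and space is not discretized. The regularity assumptions hold up to $t=0$.

## 2. Setting and results

### 2.1 The problems

Let $X$ be a real or complex Banach space, let $u\in C([0,T];X)$ be the exact solution, and put $g(t)=f(u(t))$. We always assume that, for some $\delta>0$, the map $f$ is bounded and Lipschitz on the balls of radius $\delta$ about $u(t)$, uniformly in $t$.

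**Problem (C).** As in [1], $\mathcal D$ is a bounded operator on $X$ with a bounded right inverse $\mathcal D^-$. With $P=I-\mathcal D^-\mathcal D$, the operator $A=P\mathcal A|_{\ker\mathcal D}$ generates an analytic semigroup on $\ker\mathcal D$. The function $G$ is continuous, and $F$ and $\mathcal A\mathcal D^-G$ are integrable. Put $E(z)=e^{zA}P$ for $z\ne0$. The solution of the linear problem with a possibly inconsistent value $y$ at time $t'$ is [1, §2.3]

$$v(t)=\mathcal D^-G(t)+E(t-t')y+\int_{t'}^tE(t-s)\,(F+\mathcal A\mathcal D^-G+q)(s)\,ds.$$

The solution $u$ satisfies the same formula with $q=g$.

**Problem (B).** The domain $\Omega\subset\mathbb R^d$ is smooth and bounded. The operator $\mathcal A$ is uniformly elliptic of second order, and $\mathcal B$ is the trace or a first-order nontangential operator. Both have smooth real coefficients. We take $X=C(\overline\Omega)$ and $f(u)(x)=\mathsf f(x,u(x))$, and assume $u\in C^1([0,T];X)\cap C([0,T];C^2(\overline\Omega))$.

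The realization $A$ of $\mathcal A$ with homogeneous boundary conditions is sectorial [14, §3.1.5]. Put $E(z)=e^{zA}$. We do not need strong continuity at $0$. The linear problem is solved in the mild sense after subtracting a lifting of $G$.

**Common properties.** If $X$ is real, let $\Sigma=[0,\infty)$. If $X$ is complex, let $\Sigma=\{0\}\cup\{|\arg z|\le\alpha\}$, where $0\le\alpha<\pi/2$ is smaller than the angle of analyticity. Set $E(0)=I$. On bounded subsets of $\Sigma$,

$$E(z+z')=E(z)E(z'),\qquad \|E^{(j)}(z)\|\le M|z|^{-j}\quad(z\ne0,\ j=0,1,2). \tag{1}$$

In both problems, the solution $v$ of the linear problem started from $y$ at time $t'$ satisfies

$$v(t)-u(t)=E(t-t')\,(y-u(t'))+\int_{t'}^tE(t-s)\,(q-g)(s)\,ds. \tag{2}$$

Theorems 2 and 3 also use the following smoothness hypothesis.

**(S)** The map $f$ is $C^p$ with bounded derivatives on the above balls, in the complex sense if $X$ is complex. Moreover $F\in C^p([0,T];X)$ and $u\in C^{p+1}([0,T];X)\cap C^p([0,T];D)$. For (B), $D=C^2(\overline\Omega)$. For (C), $D=D(\mathcal A)$ with the graph norm, and we also require $\mathcal D^-G\in C^p([0,T];D)$.

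### 2.2 Schemes

A *product* is a list of scalars $(a_0,b_1,a_1,\dots,b_m,a_m)$ with $a_i\in\Sigma$ and $\sum a_i=1$. Put $c_0=0$ and $c_{i+1}=c_i+a_i$. Let $t_n=n\tau$. From now on corrections are written in scaled time, so $q(\sigma)$ is the correction at time $t_n+\sigma\tau$.

One step applies $L_0,W_1,L_1,\dots,W_m,L_m$ in this order:

- $L_i$ solves the linear problem with correction $q$ from $t_n+c_i\tau$ to $t_n+c_{i+1}\tau$. It is omitted if $a_i=0$.
- $W_i$ solves $\dot w=b_i\,(f(w)-q(c_i))$ over a time interval of length $\tau$. The correction is frozen in this substep.

A *scheme* is a finite linear combination of products, with weights summing to one. We write $S_n(y,q)$ for its result when started from $y$. The numerical method is

$$u_{n+1}=S_n(u_n,q_n).$$

Nonreal $a_i$ are considered only under (S). In that case $q$ is a polynomial, $F$ and $G$ are replaced by their Taylor polynomials of degree $p$ at $t_n$, and $L_i$ is solved along a complex segment. Thus the data need not be analytic in time.

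List all reaction substeps of the scheme. Let $c_\nu$ be their nodes, and let $\beta_\nu$ be their coefficients $b_i$ multiplied by the weight of their product. The quadrature defect of the scheme is

$$Q[\phi]=\int_0^1\phi(\sigma)\,d\sigma-\sum_\nu\beta_\nu\,\phi(c_\nu).$$

A scheme has *classical order $p$* if its local error is $O(\tau^{p+1})$ for every finite-dimensional system $\dot y=\mathsf A(y)+\mathsf B(y)$ with polynomial vector fields. Here $L_i$ and $W_i$ are the flows of $\mathsf A$ and $\mathsf B$ over the times $a_i\tau$ and $b_i\tau$. Taking $\mathsf A(s,y)=(1,0)$ and $\mathsf B(s,y)=(0,s^j)$ shows that

$$\text{classical order }p\quad\Longrightarrow\quad Q[\sigma^j]=0\ \text{ for }0\le j<p. \tag{3}$$

Schemes of every classical order exist with all $a_i\ge0$. Richardson extrapolation of Strang splitting gives real ones [15], and single products with complex $b_i$ exist by [16].

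### 2.3 Any order with three substeps

Fix $p\ge2$ and put $k=p-1$. Let $\ell_0,\dots,\ell_{k-1}$ be the Lagrange polynomials for the nodes $0,-1,\dots,-(k-1)$. For a bounded operator $R$ on $X$, define

$$q_n(\sigma)=R\sum_{j=0}^{k-1}\ell_j(\sigma)\,f(u_{n-j}). \tag{4}$$

The polynomial $\pi_k(\sigma)=\sigma(\sigma+1)\cdots(\sigma+k-1)$ is strictly increasing on $[0,1]$. Hence there is a unique $\theta_k\in(0,1)$ with

$$\pi_k(\theta_k)=\int_0^1\pi_k(\sigma)\,d\sigma.$$

For example, $\theta_1=\frac12$ and $\theta_2=(\sqrt{39}-3)/6$.

**Theorem 1.** *Consider (C) or (B) with $g\in W^{p,1}(0,T;X)$. Use the product $(\theta_k,1,1-\theta_k)$ and the correction (4) with $R=I$. Suppose that $u_0,\dots,u_{k-1}$ have errors $O(\tau^p)$. Then, for all sufficiently small $\tau$, the method is well defined and*

$$\max_{0\le t_n\le T}\|u_n-u(t_n)\|\le C\tau^p. \tag{5}$$

*The same holds for any scheme with all $a_i\ge0$ and $Q[\pi_k]=0$.*

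Starting values are constructed in Section 4. For $p=2$ only $u_0=u(0)$ is needed, and the method is exactly the Strang splitting of [1] with $q_n=f(u_n)$. The last sentence of the theorem covers the reversed Strang splitting, whose second order was observed numerically in [1].

The order barrier for positive coefficients does not apply here, because the two vector fields depend on the previous numerical values.

### 2.4 Localized corrections

For schemes of high classical order, a much smaller part of $f(u)$ can be moved into the linear problem. Under (S), call $R$ *admissible* if there is a locally convex space $Y\subset D(A)$, continuously embedded in $X$, with the following properties.

- **(R1)** $A$ maps $Y$ continuously into $Y$.
- **(R2)** The vectors $(I-R)g^{(j)}(t)$, for $j<p$ and $t\in[0,T]$, form a bounded subset of $Y$.
- **(R3)** For $l\ge1$ and $j+l<p$, the $l$-linear maps
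$$N_{jl}(t)=\frac1{j!\,l!}\,\frac{d^j}{dt^j}f^{(l)}(u(t))$$
send bounded subsets of $Y^l$ into bounded subsets of $Y$, uniformly in $t$.

**Theorem 2.** *Consider (C) or (B) under (S), and let $R$ be admissible. Then every scheme of classical order $p$, with the correction (4) and starting errors $O(\tau^p)$, satisfies (5) for small $\tau$.*

**The main example: a cutoff.** In (B), suppose that $u$ is smooth on $[0,T]\times\overline\Omega$ and that $\mathsf f$ is smooth. If the scheme is complex, suppose also that $\mathsf f$ is holomorphic in its second argument near the range of $u$. Then (S) holds.

Let $\chi\in C^\infty(\overline\Omega)$ equal $1$ near $\partial\Omega$. Then $Ry=\chi y$ is admissible, with

$$Y=\{y\in C^\infty(\overline\Omega):\ \operatorname{supp}y\subset\operatorname{supp}(1-\chi)\}.$$

Indeed, elements of $Y$ vanish near the boundary and $\mathcal A$ does not enlarge supports, which gives $Y\subset D(A)$ and (R1). Smoothness of $g$ gives (R2). Finally, $N_{jl}(t)$ multiplies the pointwise product of its arguments by a smooth function, which gives (R3).

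Where $\chi=0$, neither subproblem contains a correction. The support of $\chi$ can be an arbitrarily thin collar of $\partial\Omega$. It is fixed independently of $\tau$, and the constant in (5) depends on $\chi$.

The same argument applies to (C) under (S), when $\mathcal A$ is a differential operator with smooth coefficients, $f$ acts pointwise and smoothly, and $u$ is smooth. One needs in addition that $\mathcal D$ vanishes on $Y$. For local constraints this holds if $\chi=1$ also near the region where the constraint acts.

### 2.5 A one-step correction

For (B), the previous values can be dispensed with. Let $J$ be an extension operator from $\overline\Omega$ to $\mathbb R^d$ that is bounded in both the $C^0$ and the $C^{2p}$ norm [17]. Choose $\varphi\in C_c^\infty(\mathbb R^d)$ with integral one and vanishing moments of orders $1,\dots,2p$. Put

$$\mathcal A_\tau y=\mathcal A(\varphi_\tau*Jy)\big|_{\overline\Omega},\qquad \varphi_\tau(x)=\tau^{-d/2}\varphi(x/\sqrt\tau).$$

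Starting from $y_0=u_n$, compute for $j=0,\dots,p-1$

$$\gamma_j=\frac1{j!}\frac{d^j}{d\sigma^j}f\Big(\sum_{i\le j}\sigma^iy_i\Big)\Big|_{\sigma=0},\qquad
y_{j+1}=\frac{\tau}{j+1}\Big(\mathcal A_\tau y_j+\gamma_j+\frac{\tau^j}{j!}F^{(j)}(t_n)\Big). \tag{6}$$

This recursion is explicit and involves no boundary value problem.

**Theorem 3.** *Consider (B) with $u$, $\mathsf f$ and $\chi$ as in the main example, and let $u_0=u(0)$. Every scheme of classical order $p$, with the correction*

$$q_n(\sigma)=\chi\sum_{j<p}\gamma_j\,\sigma^j,$$

*is a one-step method satisfying (5) in the maximum norm for small $\tau$.*

## 3. Stability and error propagation

Constants below are independent of $n$ and $\tau$. Let $Z=[0,1]$ if all $a_i$ are real. Otherwise let $Z$ be a closed disc containing all the $c_i$. Write $|q|=\max_{\sigma\in Z}\|q(\sigma)\|$. Define

$$\Gamma_n(s)=\sum_{j<p}\frac{s^j}{j!}g^{(j)}(t_n),\qquad q_n^*(\sigma)=R\,\Gamma_n(\sigma\tau).$$

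Under (S), also put $U_n(s)=\sum_{j\le p}s^ju^{(j)}(t_n)/j!$. Then

$$\begin{aligned}L_i\,y={}&U_n(c_{i+1}\tau)+E(a_i\tau)\big(y-U_n(c_i\tau)\big)\\&+\tau\int_{c_i}^{c_{i+1}}E((c_{i+1}-\sigma)\tau)\big(q(\sigma)-\Gamma_n(\sigma\tau)\big)\,d\sigma+r_{n,i},\end{aligned} \tag{7}$$

where $r_{n,i}=O(\tau^{p+1})$ does not depend on $y$ or $q$.

For real $a_i$, formula (7) follows from (2) by Taylor expansion. With Taylor data, differentiating the equation in time shows that $U_n$ solves the linear problem exactly, including the constraint or boundary condition, for the correction

$$\Gamma_n(s)-\frac{s^p}{p!}\big(\mathcal Au^{(p)}+F^{(p)}\big)(t_n).$$

Subtracting this solution and using variation of constants gives (7).

**Lemma 4.** *Given $\Lambda$, there are $\delta_0,\tau_0>0$, with $\delta_0$ independent of $\Lambda$, such that the following holds. Suppose $\tau\le\tau_0$, the points $y,\tilde y$ lie within $\delta_0$ of $u(t_n)$, and $|q|,|\tilde q|\le\Lambda$. Then both steps are defined and, with $h=q-\tilde q$,*

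$$S_n(y,q)-S_n(\tilde y,\tilde q)=E(\tau)(y-\tilde y)+\tau\,Q\big[E((1-\sigma)\tau)h(\sigma)\big]+O\big(\tau\|y-\tilde y\|+\tau^2|h|\big).$$

*Proof.* By (2) or (7), a linear substep sends a point at distance $r$ from $u(t_n)$ to a point at distance at most $Mr+o(1)$ as $\tau\to0$. A reaction substep moves a point by $O(\tau)$. There are finitely many substeps, so all values stay within $\delta/2$ of $u(t_n)$ if $\delta_0$ and $\tau_0$ are small.

Consider one product, and let $\Delta$ be the current difference of the two computations. The substep $L_i$ replaces $\Delta$ by

$$E(a_i\tau)\Delta+\tau\int_{c_i}^{c_{i+1}}E((c_{i+1}-\sigma)\tau)h(\sigma)\,d\sigma.$$

During $W_i$ the difference is $O(\|\Delta\|+\tau|h|)$, by Gronwall's inequality. Integrating the reaction equation then shows that $W_i$ replaces $\Delta$ by

$$\Delta-\tau b_ih(c_i)+O(\tau\|\Delta\|+\tau^2|h|).$$

In particular, every intermediate difference is $O(\|y-\tilde y\|+\tau|h|)$. Composing these formulas and using (1) gives, up to the stated remainder,

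$$E(\tau)(y-\tilde y)+\tau\sum_{i=0}^m\int_{c_i}^{c_{i+1}}E((1-\sigma)\tau)h(\sigma)\,d\sigma-\tau\sum_{i=1}^m b_iE((1-c_i)\tau)h(c_i).$$

The integrals add up to the integral over $[0,1]$. In the complex case this is Cauchy's theorem: the polygon lies in the convex set $1-\Sigma$, and the integrand is bounded near the vertex $1$ and holomorphic elsewhere on that set. Summing over the products with their weights proves the lemma. ∎

The next lemma removes the logarithm. The operators in it are summed before their norms are taken.

**Lemma 5.** *Suppose $Q[\pi_k]=0$, and put $K_j=Q\big[\pi_k(\sigma)E((j+1-\sigma)\tau)\big]$. Then $K_j=E(j\tau)K_0$, and*

$$\Big\|\sum_{j=0}^{n}K_j\Big\|\le C\qquad\text{for }n\tau\le T.$$

*Proof.* The identity and the boundedness of $K_0$ follow from (1). Let $j\ge1$, and let $z$ lie in a bounded subset of $\Sigma$. Since $|j+\vartheta z|\ge j$ for $0\le\vartheta\le1$, Taylor's formula and (1) give

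$$E((j+z)\tau)=E(j\tau)+z\tau E'(j\tau)+O(j^{-2}).$$

Apply this with $z=1-\sigma$, and again with $z=1$ to eliminate $\tau E'(j\tau)$. Because $Q[\pi_k]=0$, we obtain

$$K_j=Q[(1-\sigma)\pi_k]\,\big(E((j+1)\tau)-E(j\tau)\big)+O(j^{-2}).$$

The first terms telescope, and the remainders are summable. ∎

Define

$$e_n=u_n-u(t_n),\qquad \epsilon_n=\max_{j\le n}\|e_j\|,\qquad d_n=S_n(u(t_n),q_n^*)-u(t_{n+1}).$$

**Proposition 6.** *Let $g\in W^{p,1}(0,T;X)$. Suppose that $\sum_n\|d_n\|\le C\tau^p$, the sum being over the steps taken, and that the starting errors are $O(\tau^p)$. Then (5) holds for small $\tau$ in each of the following cases:*

*(a) $q_n$ is given by (4), and $Q[\pi_k]=0$.*

*(b) $|q_n-q_n^*|\le C(\epsilon_n+\tau^p)$ whenever $\epsilon_n\le\delta_0$.*

*Proof.* We argue by induction as long as $\epsilon_n\le\delta_0$. The corrections are then uniformly bounded, so Lemma 4 applies.

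(a) Put

$$V_n=\int_{t_{n-k+1}}^{t_{n+1}}\|g^{(p)}(t)\|\,dt,\qquad \xi_n=\frac1{k!}R\,g^{(k)}(t_n).$$

The quantities $\sum V_n$, $\max\|\xi_n\|$ and $\sum\|\xi_n-\xi_{n-1}\|$ are bounded independently of $\tau$. Taylor's formula gives

$$\|g(t_n+s)-\Gamma_n(s)\|\le C\tau^kV_n\qquad\text{for }-(k-1)\tau\le s\le\tau. \tag{8}$$

Since $\Gamma_n$ has degree at most $k$, its interpolation error is explicit:

$$\sum_{j<k}\ell_j(\sigma)\Gamma_n(-j\tau)=\Gamma_n(\sigma\tau)-\frac{\tau^k}{k!}\pi_k(\sigma)\,g^{(k)}(t_n).$$

Together with (8) and the Lipschitz continuity of $f$, this yields, uniformly on $Z$,

$$q_n-q_n^*=-\tau^k\pi_k\,\xi_n+O(\epsilon_n+\tau^kV_n).$$

Apply Lemma 4 to the pairs $(u_n,q_n)$ and $(u(t_n),q_n^*)$. For $n\ge k-1$ we get

$$e_{n+1}=E(\tau)e_n-\tau^pK_0\xi_n+d_n+O\big(\tau\epsilon_n+\tau^pV_n+\tau^{p+1}\big). \tag{9}$$

When this recursion is solved, the second term contributes $-\tau^p$ times

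$$\sum_{j=k-1}^{n}K_{n-j}\xi_j=\Big(\sum_{i=0}^{n-k+1}K_i\Big)\xi_{k-1}+\sum_{j=k}^{n}\Big(\sum_{i=0}^{n-j}K_i\Big)(\xi_j-\xi_{j-1}). \tag{10}$$

This sum is bounded by Lemma 5. For the other terms we use $\|E(\tau)^j\|=\|E(j\tau)\|\le M$. Hence

$$\epsilon_{n+1}\le C\tau^p+C\tau\sum_{j\le n}\epsilon_j.$$

The discrete Gronwall inequality gives $\epsilon_{n+1}\le C\tau^p$. For small $\tau$ this is at most $\delta_0$, which closes the induction.

(b) Lemma 4 directly gives $e_{n+1}=E(\tau)e_n+d_n+O(\tau\epsilon_n+\tau^{p+1})$, and the same conclusion follows. ∎

## 4. Proof of Theorem 1

For the product $(\theta_k,1,1-\theta_k)$ we have $Q[\pi_k]=\int_0^1\pi_k-\pi_k(\theta_k)=0$. It therefore suffices to prove the last sentence of the theorem.

Consider the correction $\bar q(\sigma)=g(t_n+\sigma\tau)$, and start from $u(t_n)$. By (2), every linear substep follows the exact solution. Every reaction substep then starts at $u(t_n+c_i\tau)$, which is an equilibrium of $\dot w=b_i(f(w)-\bar q(c_i))$. Hence

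$$S_n(u(t_n),\bar q)=u(t_{n+1}).$$

Since $R=I$, Lemma 4 and (8) give

$$\|d_n\|\le C\tau\,|q_n^*-\bar q|\le C\tau^pV_n.$$

Thus $\sum\|d_n\|\le C\tau^p$, and Proposition 6(a) applies. ∎

**Starting values.** Let $k\ge2$, and put $u_j^{[0]}=u(0)$ for $0\le j<k$. Given the values $u_j^{[i]}$, interpolate $f(u_j^{[i]})$ at $t_0,\dots,t_{k-1}$ by a polynomial of degree less than $k$. Solve the linear problem from $u(0)$ with this polynomial as correction, and let $u_j^{[i+1]}$ be the value at $t_j$.

Put $\eta_i=\max_j\|u_j^{[i]}-u(t_j)\|$. The first polynomial is the constant $g(0)$, and $g\in C^k$. So (2) gives

$$\eta_1\le C\tau^2,\qquad \eta_{i+1}\le C\tau(\eta_i+\tau^k).$$

Hence $\eta_k\le C\tau^p$. These values also serve for Theorem 2.

**Remark (non-analytic semigroups).** The proof uses analyticity only to bound (10). Suppose that in (C) the operator $A$ generates just a $C_0$-semigroup, and that $Pg^{(k)}(t)$ is bounded in $D(A)$. For $j\ge1$ we then have

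$$K_j\xi_n=E(j\tau)\,Q\big[\pi_k(\sigma)(e^{(1-\sigma)\tau A}-I)P\xi_n\big]=O(\tau).$$

Since $K_0$ is bounded, the left side of (10) is again bounded. So Theorem 1 also holds in this setting.

## 5. Proof of Theorem 2

By (3), $Q[\pi_k]=0$, and (S) implies $g\in C^p$. Theorem 2 therefore follows from Proposition 6(a) and the next lemma.

**Lemma 7.** *Assume (S). If $R$ is admissible and the scheme has classical order $p$, then $d_n=O(\tau^{p+1})$ uniformly in $n$.*

The solution itself generally does not belong to the domains of the powers of $A$. We therefore expand only the *deviation* of the substeps from the solution, whose Taylor coefficients lie in $Y$.

*Proof.* Regard $t=t_n\in[0,T]$ as a parameter independent of $\tau$, and drop the index $n$.

**Step 1: equations for the deviation.** Put

$$\rho(s)=(I-R)\Gamma(s),\qquad N(s,y)=\sum_{l\ge1,\ j+l<p}s^jN_{jl}(t)[y,\dots,y].$$

By (R2), $\rho$ is a polynomial with coefficients in a fixed bounded subset of $Y$. Note that $N(s,0)=0$.

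The functions $U$ and $u(t+\cdot)$ have the same derivatives at $0$ up to order $p$. Taylor's formula in $(s,y)$ therefore gives

$$f(U(s)+y)=\Gamma(s)+N(s,y)+O\big((|s|+\|y\|)^p\big). \tag{11}$$

Run one product from $u(t)$ with the correction $q^*$. Write the current value as $U(c_i\tau)+y$, where $c_i$ is the current node. Initially $y=0$. By (7), the substep $L_i$ acts, up to $O(\tau^{p+1})$, as

$$y\longmapsto E(a_i\tau)y-\int_{c_i\tau}^{c_{i+1}\tau}E(c_{i+1}\tau-s)\rho(s)\,ds. \tag{12}$$

Reaction substeps move $y$ by $O(\tau)$, so $y=O(\tau)$ throughout. By (11) and Gronwall's inequality, $W_i$ agrees up to $O(\tau^{p+1})$ with the time-$\tau$ flow of

$$\dot y=b_i\big(\rho(c_i\tau)+N(c_i\tau,y)\big). \tag{13}$$

Finally, $U(\tau)=u(t+\tau)+O(\tau^{p+1})$, and the weights sum to one. So $d$ equals the weighted sum of the final deviations, up to $O(\tau^{p+1})$.

**Step 2: a uniform expansion.** Starting from $0$, perform the following computation with polynomials in $\tau$:

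- In (12), replace $E(z)$ by $\sum_{l\le p}z^lA^l/l!$.
- In (13), replace the flow by its $p$-th Picard iterate, starting from the constant function.
- After each substep, discard the powers of $\tau$ higher than $p$.

The resulting polynomials have no constant term. By (R1)–(R3), all coefficients that occur lie in a bounded subset of $Y$ independent of $t$.

Each of the three operations causes an error $O(\tau^{p+1})$ in $X$. For the first, use $Y\subset D(A^{p+1})$ and

$$\Big\|E(z)y-\sum_{l\le p}\frac{z^l}{l!}A^ly\Big\|\le M|z|^{p+1}\|A^{p+1}y\|\qquad(y\in Y).$$

For the second, the vector field in (13) is uniformly bounded and Lipschitz on bounded subsets of $X$. For the third, the discarded coefficients are bounded.

The maps (12) and the flows of (13) are uniformly Lipschitz in $X$ near $0$, so these errors remain $O(\tau^{p+1})$ in later substeps. Taking the weighted sum over the products gives

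$$d=\sum_{j=1}^p\tau^j\zeta_j(t)+O(\tau^{p+1}), \tag{14}$$

where $\zeta_j(t)\in Y$ and the remainder is uniform in $t$.

**Step 3: the coefficients vanish.** Fix $t$. The computation in Step 2 is finite. Starting from the coefficients of $\rho$, it forms linear combinations and evaluates $A$ and the maps $N_{jl}(t)$ finitely many times.

Let $Y_0\subset Y$ be the span of the coefficients of $\rho$ and of all arguments and values of these evaluations. This space is finite-dimensional. Let $\Pi:Y\to Y_0$ be any linear projection. For scalar $s$ and $y\in Y_0$, define the polynomial vector fields

$$\mathsf A(s,y)=\big(1,\ \Pi Ay-\rho(s)\big),\qquad \mathsf B(s,y)=\big(0,\ \rho(s)+\Pi N(s,y)\big).$$

Apply the scheme to this finite-dimensional system, starting from $(0,0)$. Its substeps are (12) and (13), with $A$, $E(z)$ and $N$ replaced by $\Pi A|_{Y_0}$, its exponential, and $\Pi N$.

The expansion of Step 2 applies to this system too. It produces the same coefficients, because $\Pi$ fixes the value of every evaluation in the computation. Hence the $y$-component of the numerical result is

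$$\sum_{j=1}^p\tau^j\zeta_j(t)+O(\tau^{p+1}).$$

On the other hand, $(\mathsf A+\mathsf B)(s,0)=(1,0)$, so the exact solution at time $\tau$ is $(\tau,0)$. Classical order $p$ forces $\zeta_1(t)=\dots=\zeta_p(t)=0$.

The space $Y_0$ and the projection $\Pi$ served only to identify the coefficients. They do not enter the remainder in (14), which is uniform in $t$. This proves the lemma. ∎

## 6. Proof of Theorem 3

By Lemma 7 with $Ry=\chi y$, it suffices to verify condition (b) of Proposition 6. We have

$$\|\mathcal A_\tau y\|\le C\tau^{-1}\|y\|,\qquad \|(\mathcal A_\tau-\mathcal A)y\|\le C\tau^{p-1}\|y\|_{C^{2p}}. \tag{15}$$

The first bound follows by letting the at most two derivatives in $\mathcal A$ act on $\varphi_\tau$. For the second, let them act on $Jy$, and use Taylor's formula with remainder of order $2p-2$ together with the moment conditions.

Put

$$\bar y_j=\frac{\tau^j}{j!}u^{(j)}(t_n),\qquad \bar\gamma_j=\frac{\tau^j}{j!}g^{(j)}(t_n).$$

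Differentiating the equation in time shows that these functions satisfy (6) with $\mathcal A$ in place of $\mathcal A_\tau$. We claim that, if $\|e_n\|\le\delta_0$, then

$$\|y_j-\bar y_j\|+\|\gamma_j-\bar\gamma_j\|\le C(\|e_n\|+\tau^p)\qquad(0\le j<p). \tag{16}$$

First, $y_0-\bar y_0=e_n$. Suppose the bound holds for $y_0,\dots,y_j$, so that these functions are in particular bounded. The coefficient $\gamma_j$ is a polynomial in $y_1,\dots,y_j$, whose coefficients are derivatives of $f$ at $y_0$ of order at most $j$. It is thus a Lipschitz function of $(y_0,\dots,y_j)$ on the relevant set, and the bound for $\gamma_j$ follows. Next,

$$(j+1)(y_{j+1}-\bar y_{j+1})=\tau\mathcal A_\tau(y_j-\bar y_j)+\tau(\mathcal A_\tau-\mathcal A)\bar y_j+\tau(\gamma_j-\bar\gamma_j),$$

and (15) gives the bound for $y_{j+1}$. This proves (16) by induction.

Since $q_n^*(\sigma)=\chi\sum_{j<p}\bar\gamma_j\sigma^j$, we conclude that $|q_n-q_n^*|\le C(\|e_n\|+\tau^p)$. ∎

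## 7. Two examples concerning the second-order theorem

### 7.1 The logarithm is necessary for general corrections

The theorem in [1] allows any correction with

$$q_n-f(u)\in D(\mathcal A),\qquad \mathcal Dq_n(0)=\mathcal Df(u(t_n))+O(\tau).$$

For this class its bound is sharp, even if the graph norms of the $q_n$ are uniformly bounded.

Take $X=\ell^1(\mathbb N_0)$ with unit vectors $\mathbf e_m$, and set

$$\mathcal A\mathbf e_m=-2^m\mathbf e_m,\qquad \mathcal Dy=y_0,\qquad \mathcal D^-c=c\,\mathbf e_0.$$

Let $f$, $F$, $G$ and $u_0$ vanish, so that $u=0$. Let $T=1$, $\tau=2^{-r}$ and $n=2^r$. Choose corrections that are constant in each step, with $q_{n-1}=0$ and

$$q_{n-1-j}=2^{i-r}\,\mathbf e_{r-i}\qquad\text{for }2^i\le j<2^{i+1},\quad 0\le i<r.$$

Every correction satisfies $\|\mathcal Aq\|\le1$ and $\mathcal Dq=0$. Strang splitting gives

$$u_n=\tau\sum_{j=0}^{n-1}e^{j\tau A}\Big(\int_0^1e^{\sigma\tau A}d\sigma-e^{\tau A/2}\Big)q_{n-1-j}.$$

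With $x=2^{-i}$, the coordinate $r-i$ of $u_n$ equals

$$\frac{\tau^2}{x}\,e^{-x/2}\Big(\frac{\sinh(x/2)}{x/2}-1\Big)\sum_{1/x\le j<2/x}e^{-jx}\ \ge\ \frac{\tau^2}{x}\,e^{-1/2}\,\frac{x^2}{24}\,\frac{e^{-2}}{x}.$$

Summing over the $r$ values of $i$ yields

$$\|u_n-u(1)\|\ge\frac{e^{-5/2}}{24}\,\tau^2\log_2(1/\tau).$$

So removing the logarithm requires a structured choice of correction, such as (4).

### 7.2 Some time regularity is necessary

Time regularity of $g$ is used in the proof in [1], but it is not listed among the assumptions (A1)–(A6) there. It cannot be dropped.

Take $X=\mathbb R^2$, $\mathcal A=0$, $F=0$ and

$$\mathcal D(y_1,y_2)=y_2,\qquad \mathcal D^-c=(0,c),\qquad f(y_1,y_2)=(y_2,0).$$

Let $u_0=(0,G(0))$, where

$$G(t)=\sum_{m\ge1}3^{-3m/2}\cos(2\pi3^mt).$$

Then $G\in C^1$, and (A1)–(A6) hold. In the first component, Strang splitting with $q_n=f(u_n)$ is the composite midpoint rule for $\int_0^1G=0$.

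For $\tau=3^{-r}$, this rule applied to $\cos(2\pi3^mt)$ gives $0$ if $m<r$, and $-1$ if $m\ge r$. The error at $T=1$ is therefore $\sum_{m\ge r}3^{-3m/2}\ge\tau^{3/2}$.

For $p=2$, the hypothesis $g\in W^{2,1}$ of Theorem 1 is weaker than the boundedness of $g''$ used in [1].
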